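\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\allowdisplaybreaks

\title[Harmonic cubics and division polynomials]{Harmonic cubics and division polynomials with Galois group $SU_3(3).2\cong G_2(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Roberts gave equations for two related degree twenty-eight covers of the plane with Galois group $SU_3(3).2\cong G_2(2)$, and for their common base change. He obtained them by a large computer elimination. We prove his theorem, with his formulas, without any elimination. We write down a family of plane cubics with $j$-invariant $1728$ whose flexes supply the necessary $3$-division points. B\'ezout's theorem then identifies the parameter space of the family. The equations follow from symmetric functions of the roots of two cubic polynomials.
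\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The torsion points on the Jacobians in a family of curves form finite covers of the base. It is often easy to find the monodromy groups of these covers, and usually very hard to find their equations. Roberts \cite{Ro} found equations for two such covers of surfaces,
\[
\pi_1:X_1\to U_{3,1,1},\qquad \pi_2:X_2\to U_{3,2},
\]
and for a common base change $\pi_0:X_0\to U$. His main theorem \cite[Theorem~4.1]{Ro} says that the three surfaces $X_i$ are rational, and gives the $\pi_i$ and the two cubic maps $X_0\to X_1,X_2$ in coordinates. The proof is a sketch of a machine calculation. It solves seven equations in seven unknowns to get $\pi_2$, and takes invariants in a sextic Galois cover to get $\pi_1$, with many unrecorded changes of variable.

In this paper we exhibit the $3$-division points rather than solving for them. They come from the flexes of the plane cubic \eqref{H} below. The resulting cover has even degree at most $108$, and group theory makes this degree a multiple of $56$ or $63$. So the degree is $56$, and this identifies the cover.

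\subsection{Section-by-section overview}
Section~\ref{background} collects standard facts about the group, rigidity, and plane cubics. Section~\ref{rigid} defines the covers and reduces their recognition to a statement about $3$-division points. Section~\ref{harmonic} constructs the family of cubics. Section~\ref{explicit} states Roberts's theorem as Theorem~\ref{main} and proves it. We do not treat the second set of equations in \cite[\S5]{Ro}, which comes from Shioda's quartics.

\subsection{Computations}
No step relies on machine output. What we leave to the reader is the expansion of displayed identities. The longest are \eqref{fdict}, \eqref{hdict}, and \eqref{gdict}, which only translate our formulas into the long polynomials of the statement. A numerical check on all the formulas is provided by \eqref{testpoint}.

\subsection{Relation to earlier work}
The theorem is due to Roberts, as is the idea of approaching it through $3$-division points of the curves of Deligne and Mostow \cite{DM1}. We found our parameters partly by working backwards from his formulas, but the proof uses no result of \cite{Ro}. The relation between the two covers is a form modulo $3$ of a commensurability in \cite[\S10]{DM2}; see \cite{YZ} for a geometric treatment of such relations. Our rigidity argument is that of Katz \cite{Ka}, in the form of Strambach and V\"olklein \cite{SV}. Representing a cohomology class by a plane cubic is the classical method of $3$-descent, as in \cite{CFS}. Isotropic $3$-torsion on genus two Jacobians was parametrized by other means in \cite{BFT}. We have not found the family \eqref{H} in the literature.

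\section{Background}\label{background}

Here we fix notation and record the general facts to be used.

\subsection{The group}\label{group}
Write $\F_9=\Z[i]/3$. The simple group $\Gamma=PU_3(3)\cong SU_3(3)$ permutes the $28$ isotropic lines of the hermitian space $\F_9^3$. The stabilizer of such a line is the normalizer of a Sylow $3$-subgroup. It is self-normalizing, so $\Gamma$ has trivial centralizer in $\fS_{28}$. The nonzero vectors modulo $\langle i\rangle$ form three orbits, of sizes $56$, $63$, $63$, according as the norm is $0$, $1$, $-1$.

A \emph{pseudo-reflection} is a unitary map $g$ with $g-1$ of rank one. Those of determinant $1,-1,-i,i$ give the classes $3A,2A,4A,4B$ of $\Gamma$. The labeling of the last two is immaterial, since they are exchanged by the normalizer $\Gamma.2$ of $\Gamma$ in $\fS_{28}$. The maximal subgroups of $\Gamma$ are two stabilizers of lines and the groups $L_2(7)$ and $4^2{:}\fS_3$, and the last two do not meet $3A$ \cite{Atlas}. So an irreducible subgroup meeting $3A$ is all of $\Gamma$.

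\subsection{Rigidity and descent}
By a \emph{$\Gamma$-cover} we mean a degree $28$ cover with monodromy group $\Gamma$ in this action.

\begin{Lemma}\label{unique}
{\rm(a)} Over an algebraically closed field of characteristic zero, a $\Gamma$-cover of $\bbP^1$ with four branch points, having classes among $3A,2A,4A,4B$, is determined by these points and classes.

{\rm(b)} If two extensions of a field become isomorphic $\Gamma$-covers after a tower of Galois base changes, then they are isomorphic.
\end{Lemma}

\begin{proof}
(a) Lift the local monodromies to pseudo-reflections. Their product is a scalar in $\langle i\rangle$, determined by its cube and hence by the classes. Absorb it into the last factor. Two covers thus give two absolutely irreducible modules $V,V'$ with the same local conjugacy classes.

Scott's inequality \cite{Sc} says that if $g_1\cdots g_n=1$ and the $g_j$ generate a group $G$ acting on a vector space $M$, then
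\[
\textstyle\sum_j\operatorname{codim}M^{g_j}\ge\operatorname{codim}M^G+\operatorname{codim}(M^*)^G.
\]
For $M=\operatorname{Hom}(V,V')$ the left side is $4\cdot4<18$. So $V\cong V'$. By Schur's lemma the isomorphism preserves the hermitian form up to a scalar, and so it matches the isotropic lines.

(b) A $\Gamma$-cover has no nontrivial automorphism. So the isomorphism is unique, and it descends at each step.
\end{proof}

\subsection{Plane cubics}\label{cubics}
A ternary cubic form has invariants $c_4$ and $c_6$, of degrees $4$ and $6$. It is smooth exactly when $c_4^3\ne c_6^2$, and then its Jacobian is $y^2=x^3-27c_4x-54c_6$ \cite[Theorem~4.4]{Fi}. It is \emph{harmonic} if $c_6=0$. The invariants depend only on the curve with its standard differential \cite[\S\S2, 4]{Fi}, which gives two rules for computing them.

First, let $L,P,K$ be forms in $X,Z$ of degrees $1,2,3$. Up to universal nonzero constants, the invariants of $Y^2L+YP+K$ are the invariants
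\begin{equation}\label{IJ}
\begin{aligned}
I&=12a_0a_4-3a_1a_3+a_2^2,\\
J&=72a_0a_2a_4+9a_1a_2a_3-27a_0a_3^2-27a_1^2a_4-2a_2^3
\end{aligned}
\end{equation}
of the quartic $P^2-4LK=\sum a_kX^{4-k}Z^k$. Second, the cubic
\[
gY^2Z+a_1XYZ+a_3YZ^2-g'X^3-a_2X^2Z-a_4XZ^2-a_6Z^3
\]
has
\begin{equation}\label{flexc4}
c_4=(a_1^2+4ga_2)^2-24gg'(a_1a_3+2ga_4).
\end{equation}

\section{Rigid covers of $U_{3,1,1}$ and $U_{3,2}$}\label{rigid}

This section defines the covers and gives a criterion for recognizing them. All varieties are considered birationally.

\subsection{The base varieties}
Let $\cK_1$ and $\cK_2$ be two copies of the function field $\Q(s,s')$ of $M_{0,5}$, the five points being $0,1,\infty,s,s'$. As in \cite{Ro}, embed the function field $\Q(u,v)$ of $U$ in them by
\[
(u,v)=\left(\frac{s(s-1)}{s'(s'-1)},\frac{(s-s')^2}{s'(s'-1)}\right),\qquad (u,v)=\left((s-s')^2,(s+s'-1)^2\right)
\]
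respectively. Put $c=u-v+1$, $\Delta=c^2-4u$, and $W=9c^2-8uc-4u$. The maps $\sigma_1:U\to U_{3,1,1}$ and $\sigma_2:U\to U_{3,2}$ are
\[
(p,q)=\left(\frac{3(u+c)}{(c+1)^2},\frac{3u(c+1)}{(u+c)^2}\right),\qquad (a,b)=\left(\frac{-768u^3}{W^2},\frac{9\Delta}{W}\right).
\]

We use symmetric forms of these formulas. In $\cK_1$, the map $z\mapsto(z-s)/(z-s')$ moves the five points to $\zeta_1,\zeta_2,\zeta_3,0,\infty$. Let $E_1,E_2,E_3$ be the elementary symmetric functions of the $\zeta_j$. Then
\begin{equation}\label{sym1}
\begin{gathered}
u=\frac{\zeta_1\zeta_2}{\zeta_3^2},\qquad c=\frac{\zeta_1+\zeta_2}{\zeta_3},\qquad v=\frac{(\zeta_3-\zeta_1)(\zeta_3-\zeta_2)}{\zeta_3^2},\\
p=\frac{3E_2}{E_1^2},\qquad q=\frac{3E_1E_3}{E_2^2}.
\end{gathered}
\end{equation}
In $\cK_2$, let $(S_1:S_2:S_3)=(ss':(1-s)(1-s'):1)$, and put
\[
T=S_1+S_2+S_3,\qquad \Pi=S_1S_2S_3,\qquad \delta=T^2-4(S_1S_2+S_2S_3+S_3S_1).
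\]
Then
\begin{equation}\label{sym2}
\begin{gathered}
u=\frac{\delta}{S_3^2},\qquad c=4-\frac{2T}{S_3},\qquad \Delta=\frac{16\Pi}{S_3^3},\\
a=\frac{-3\delta}{(T+9\Pi/\delta)^2},\qquad b=\frac{9\Pi/\delta}{T+9\Pi/\delta}.
\end{gathered}
\end{equation}
Thus $\cK_1/\Q(p,q)$ and $\cK_2/\Q(a,b)$ are Galois, with groups $\fS_3$ and $\fS_3\times\fS_2$, and both $\sigma_i$ have degree three.

\subsection{The two covers}
The covers $\pi_1:X_1\to U_{3,1,1}$ and $\pi_2:X_2\to U_{3,2}$ are defined over $\Q$ and characterized as follows. After base change to $\cK_i$, and for generic fixed $s$, they are $\Gamma$-covers of the $s'$-line, branched at $0,1,\infty,s$ with classes
\[
(3A,3A,3A,4B)\quad\text{and}\quad(4A,4A,4A,2A)
\]
respectively. Lemma~\ref{unique} shows that there is at most one cover of each kind. Their existence will come out of the proof of Theorem~\ref{main}. Their Galois groups over $\Q$ normalize $\Gamma$, and so equal $\Gamma.2$ by the branch cycle lemma, since $4A$ and $4B$ are not rational classes.

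\subsection{$3$-division points}\label{division}
Let $\chi$ be a character of the fundamental group of a five-punctured sphere, with local values $\chi_1,\dots,\chi_5\in\{-1,\pm i\}$. The space $V_\chi=H^1(\pi_1,\F_9(\chi))$ has dimension three, and Poincar\'e duality makes it a nondegenerate hermitian space. As the punctures move, it forms a unitary local system on $M_{0,5}$, well defined up to scalars in $\langle i\rangle$ \cite{DW1,DW2}.

Its monodromy is given by the classical Jordan--Pochhammer matrices, which are valid over any field \cite{DR,DW1}. Let the fourth point circle the $j$th, for $j=1,2,3$. The monodromy minus the identity then has one nonzero row, the $j$th row of
\[
\begin{pmatrix}
\chi_1\chi_4-1&\chi_4(\chi_2-1)&\chi_4(\chi_3-1)\\
\chi_1-1&\chi_2\chi_4-1&\chi_4(\chi_3-1)\\
\chi_1-1&\chi_2-1&\chi_3\chi_4-1
\end{pmatrix}.
\]
The same holds with the points renumbered. So a loop of the $k$th point around the $j$th acts as a pseudo-reflection of determinant $\chi_j\chi_k$. The action is irreducible, because the off-diagonal entries and the determinant $(\chi_4-1)^2(\chi_5^{-1}-1)$ of the matrix are nonzero.

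Let $I_1$ and $I_2$ be the covers of $M_{0,5}$ over $\C$ formed by the isotropic lines in $V_\chi$, for
\[
\chi=(i,i,i,-1,-i)\quad\text{and}\quad\chi=(-1,-1,-1,i,i)
\]
respectively. In each case some $\chi_j\chi_k$ equals $1$, so the monodromy group is $\Gamma$ by \S\ref{group}. When only one point moves, the monodromy group is a nontrivial normal subgroup, and so is still $\Gamma$. On the $s'$-line, $I_1$ and $I_2$ have the classes required of $X_1$ and $X_2$.

\begin{Proposition}\label{recognize}
Let $\cL_1/\Q(p,q)$ and $\cL_2/\Q(a,b)$ be extensions of degree $28$. If $\cL_2$ becomes $I_2$ over $\C\cK_2$, then it is the function field of $X_2$. If in addition $\cL_1$ and $\cL_2$ become isomorphic over $\Q(u,v)$, then $\cL_1$ is the function field of $X_1$.
\end{Proposition}

\begin{proof}
The first statement is the characterization of $X_2$. For the second, embed $\cK_1$ and $\cK_2$ in $\overline{\C(\rho)}(z)$ by the configurations
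\[
\left(\rho^2,\,1,\,\frac{\rho^2-z^2}{1-z^2},\,0,\,\infty\right)\quad\text{and}\quad(1,-1,z,\rho,-\rho).
\]
The embeddings agree on $\Q(u,v)$, as both give
\[
c=\frac{(\rho^2+1)(1-z^2)}{\rho^2-z^2},\qquad u=\frac{\rho^2c^2}{(\rho^2+1)^2}.
\]
On the $z$-line, $I_2$ has class $3A$ at $\pm1$ and class $4A$ at $\pm\rho$. On the $\zeta_3$-line, $I_1$ has classes $2A,2A,4A,3A$ at $\rho^2,1,0,\infty$. The $z$-line is the double cover of the $\zeta_3$-line branched at $\rho^2$ and $1$. So the pullback of $I_1$ also has class $3A$ at $\pm1$, class $4A$ at $\pm\rho$, and no other branching. Its group is still $\Gamma$, by simplicity.

By Lemma~\ref{unique}(a), $I_1$ and $I_2$ agree over $\overline{\C(\rho)}(z)$, and hence so do $I_1$ and $\cL_1$. This field is Galois over $\C\cK_1=\C(\rho^2,z^2)$. By Lemma~\ref{unique}(b), $\cL_1$ becomes $I_1$ over $\C\cK_1$.
\end{proof}

\section{A family of harmonic cubics}\label{harmonic}

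We now construct a nonzero element of $V_\chi$ for $\chi=(-1,-1,-1,i,i)$, and compute where the five punctures lie.

\subsection{The family}
Let $e$ and $R$ be generic parameters, and abbreviate $d=e-2$ and $f=e+1$. Let $t_1,t_2,t_3$ be the roots of
\begin{equation}\label{phi}
\varphi(t)=dt^3-6(R+e)t^2-6(eR+2)t-4f.
\end{equation}
For $\{j,k,l\}=\{1,2,3\}$ put
\[
A_j=2-dt_j,\qquad B_j=\frac{2f}{t_j}-e=\frac{dt_kt_l}{2}-e,\qquad c_{jj}=A_j,\qquad c_{jk}=2B_l-A_j.
\]
Our cubic, in the variables $V_1,V_2,V_3$, is
\begin{equation}\label{H}
H=\sum_{j,k=1}^3c_{jk}\,\mu_j\mu_kV_j^2V_k.
\end{equation}
Here $(\mu_1:\mu_2:\mu_3)$ runs over the projective line $\mu_1+\mu_2+\mu_3=0$. We also put
\begin{equation}\label{Sj}
m_j=(t_k-1)(t_l-1)-3,\qquad S_j=t_j(t_j-e)m_j^3.
\end{equation}

Write $t,A,B$ for $t_3,A_3,B_3$. Since $\varphi$ is linear in $R$, we have $\Q(e,R,t)=\Q(e,t)$. Let
\[
N=t^2-2t-2,\qquad \alpha=d^2t^2-8dft+4f^2.
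\]
The coefficients of $\varphi$ give
\begin{equation}\label{basic}
\sum_jA_jB_j=0,\qquad dt(t+e)m_3=\alpha,\qquad t^2(A^2-10AB-2B^2)=N\alpha.
\end{equation}
For the first, sum $A_jB_j=d(t_kt_l+et_j)-2(e^2-2)$. For the second, use $dt\,t_1t_2=4f$ and $dt(t+e)(t_1+t_2)=6(e^2-2)t-det^2-4f$. The third is an expansion.

\subsection{Invariants}
Both invariants of $H$ can be read off from one local expansion.

\begin{Proposition}\label{invariants}
The cubic $H$ is harmonic, and up to a nonzero factor independent of $\mu$,
\[
c_4(H)=(\mu_1\mu_2\mu_3)^2\,(S_1\mu_2\mu_3+S_2\mu_3\mu_1+S_3\mu_1\mu_2).
\]
\end{Proposition}

\begin{proof}
Put $m=dm_3/2$, $\sigma=(t_2-t_1)/m_3$, and $h=A/t-B=2(t-e)/t$. The definitions give
\[
A_{1,2}=m-B\pm\sigma m,\qquad 2B_{1,2}=A-tm\pm\sigma tm,
\]
and so $\sum A_jB_j=0$ becomes
\begin{equation}\label{sigma}
(1-\sigma^2)m=A/t+B.
\end{equation}
Take $\mu=(1-\epsilon,-1-\epsilon,2\epsilon)$, and change coordinates by
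\[
(1-\epsilon)V_1=(1-\sigma)X+Z,\qquad(1+\epsilon)V_2=(1+\sigma)X-Z,\qquad V_3=Y.
\]
Using \eqref{sigma}, we get
\begin{equation}\label{local}
H=K+2\epsilon YP+2\epsilon Y^2L+4\epsilon^2AY^3,
\end{equation}
where, with $*$ marking coefficients that will not matter,
\begin{align*}
K&=4X(hX^2+mZ^2)\\
&\qquad+\epsilon\left(*X^3+4(1-\sigma^2)(2m-3B)X^2Z+*XZ^2+4BZ^3\right)+O(\epsilon^2),\\
P&=-2\sigma(t-1)hX^2-4(A/t+tB)XZ-2\sigma(t+1)mZ^2+O(\epsilon),\\
L&=-2tmZ.
\end{align*}

Remove the $Y^3$ term by replacing $Z$ with $Z+2\epsilon wY$, for a power series $w=A/(2tm)+O(\epsilon)$. Modulo $\epsilon$, this changes only the middle coefficient of $P$, to $-4tB$. It adds $\epsilon(\lambda X+*Z)+O(\epsilon^2)$ to $L$, where $\lambda=-2A(A+2t^2B)/(t^2m)$. The quartic of \S\ref{cubics} is now $-8\epsilon$ times
\[
LK-\tfrac12\epsilon P^2=-8tmXZ(hX^2+mZ^2)+\epsilon\sum_k\kappa_kX^{4-k}Z^k+O(\epsilon^2),
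\]
with
\begin{align*}
\kappa_0&=4h\lambda-2\sigma^2(t-1)^2h^2,\\
\kappa_2&=4m\lambda-8tm(1-\sigma^2)(2m-3B)-8t^2B^2-4\sigma^2(t^2-1)hm,\\
\kappa_4&=-8tmB-2\sigma^2(t+1)^2m^2.
\end{align*}
By \eqref{IJ}, this last quartic has $I=-192t^2m^3h+O(\epsilon)=-48d^3S_3+O(\epsilon)$. Modulo $\epsilon^2$, its invariant $J$ is $-576t^2m^2\epsilon$ times
\[
3m^2\kappa_0-hm\kappa_2+3h^2\kappa_4=8hm\left(A^2-10AB-2B^2-\frac{2m(t+e)N}{t}\right),
\]
where we have eliminated $\sigma^2$ by \eqref{sigma}. The right side is zero by \eqref{basic}.

Thus $c_6(H)$ vanishes to order at least five at $\mu_3=0$, and by symmetry at $\mu_1=0$ and $\mu_2=0$. It has degree twelve in $\mu$, so it is zero. Likewise $c_4(H)$, of degree eight, is $(\mu_1\mu_2\mu_3)^2$ times a quadratic form. The values of this form at the three points are a common multiple of $S_1,S_2,S_3$, and they determine it.
\end{proof}

Put $\mu=(z,1-z,-1)$. The zeros of $c_4(H)$ are then $0,1,\infty$, each double, and the two roots $s,s'$ of $S_3z^2+(S_2-S_1-S_3)z+S_1$. So the $S_j$ of \eqref{Sj} are those of \eqref{sym2} for these five points.

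\subsection{Symmetric functions}
Let $D=-\varphi(e)=12e^2R-(e^2+2)(e^2-8e-2)$.

\begin{Lemma}\label{symmetric}
One has $\delta=4\cdot6^6e^4(R^2-3)^3/d^6$, $\;\Pi/\delta=df^4D/e^4$, and
\begin{multline*}
-\frac{d^3T}{216}=2e^2R^3+(e^2+2)(e^2+8e-2)R^2\\
+6(e^4+2e^3+5e^2-4e+4)R+6(e^2+2)(e^2+2e-2).
\end{multline*}
\end{Lemma}

\begin{proof}
The elementary symmetric functions $\eta_k$ of the $w_j=t_j-1$ are given by
\[
d\eta_1=3(2R+e+2),\qquad d\eta_2=-3(e+2)(2R+3),\qquad d\eta_3=3(2fR+3e+6).
\]
We have $m_j=\eta_3/w_j-3$ and $S_j=(w_j^2-dw_j+1-e)m_j^3$. So the formula for $T$ comes from
\begin{align*}
\textstyle\sum w_j^2m_j^3&=\eta_2\eta_3^2-27(\eta_3^2-\eta_1\eta_3+\eta_1^2-2\eta_2),\\
\textstyle\sum w_jm_j^3&=\eta_3(\eta_2^2-2\eta_1\eta_3-9\eta_2+81)-27\eta_1,\\
\textstyle\sum m_j^3&=\eta_2^3-3\eta_1\eta_2\eta_3+3\eta_3^2-9\eta_2^2+18\eta_1\eta_3+27\eta_2-81.
\end{align*}
Also $m_1m_2m_3=\eta_3^2-3\eta_1\eta_3+9\eta_2-27=36f(R^2-3)/d$. Hence
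\[
\Pi=4\cdot6^6f^4D(R^2-3)^3/d^5.
\]

It remains to find $\delta$, which is a polynomial in $R$. As $R\to\infty$, the roots of $\varphi$ tend to $-e,0,\infty$, and the $S_j$ grow like $R^3,R^2,R^2$. So $\delta=T^2+O(R^5)$, and it suffices to show that $\delta$ has triple zeros at $R=\pm\sqrt3$. As functions of $t$,
\begin{equation}\label{critical}
R^2-3=\frac{N^2\alpha}{36t^2(t+e)^2},\qquad\frac{S_3'}{S_3}=\frac{2N(d^2t^2+2deft-2e^2f^2)}{t(t^2-e^2)\alpha}.
\end{equation}
Near either of the two conjugate zeros of $N$, choose a coordinate $\epsilon$ on the $t$-line with $R=\pm\sqrt3+\epsilon^2$. Then $t_3$ and $t_1$, say, are the values of $t$ at $\epsilon$ and $-\epsilon$. Since $S_3$ is stationary at $\epsilon=0$, we get $S_3-S_1=O(\epsilon^3)$. Since $m_2$ is even in $\epsilon$ and vanishes at $0$, we get $S_2=O(\epsilon^6)$. Therefore
\[
\delta=(S_1-S_3)^2+S_2(S_2-2S_1-2S_3)=O(\epsilon^6).\qedhere
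\]
\end{proof}

In particular the five points are distinct. Define
\[
Q=\frac{t(t+e)D}{t-e}=2e^2dt^2+(e^4-8e^3+16e+4)t+8ef.
\]
Substituting Lemma~\ref{symmetric}, \eqref{basic}, and \eqref{critical} into \eqref{sym2} gives
\begin{equation}\label{uDelta}
u=\frac{4e^4N^6}{t^2(t-e)^2\alpha^3},\qquad\Delta=\frac{64d^4f^4(t+e)^2QN^6}{t(t-e)^2\alpha^6}.
\end{equation}

\subsection{Flexes}
Fix general complex values of the parameters. By Proposition~\ref{invariants}, $H$ is smooth away from the five points, with Jacobian $y^2=x^3-27c_4x$. This is a quartic twist of a constant curve with multiplication by $\Z[i]$. For a suitable choice of $i$, its $3$-torsion is therefore $\F_9(\chi)$ with $\chi=(-1,-1,-1,i,i)$, the identification being well defined up to $\langle i\rangle$. The nine flexes form a torsor under the $3$-torsion. So they define an element of $V_\chi/\langle i\rangle$.

\begin{Lemma}\label{nonzero}
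This element is not zero.
\end{Lemma}

\begin{proof}
Otherwise there is a flex $V$ defined over $\C(z)$. Give $V$ and its tangent line by triples of coprime forms in $\mu$, of degrees $n$ and $n'$. The gradient of $H$ at $V$ is a form $g$ times the tangent line. The restriction of $H$ to the tangent line is a form $g'$ times the cube of a local equation for $V$. Comparing degrees,
\[
\deg g=2+2n-n',\qquad\deg g'=2+3(n'-n).
\]
Neither form vanishes where $H$ is smooth. Locally on the $\mu$-line, $g$ and $g'$ are the coefficients in \eqref{flexc4}. That formula shows that at the simple zeros $s,s'$ of $c_4$, the form $g$ does not vanish, and $g'$ vanishes at most simply.

Near $\mu_3=0$, replace $Y$ by $Y/\sqrt{2\epsilon}$ in \eqref{local}. The cubic then has the smooth limit $4X(hX^2+mZ^2)-2tmY^2Z$, on which monodromy acts by $Y\mapsto-Y$. The only flex fixed by this action is $X=Z=0$. So in the coordinates of \eqref{local}, the ratios $X/Y$ and $Z/Y$ at $V$ are $o(\epsilon^{1/2})$, and hence $O(\epsilon)$. The gradient at $V$ is then $2\epsilon L+O(\epsilon^2)$. Thus $g$ has a simple zero. The tangent line tends to $Z=0$, which is not a component of the fiber $K=0$, so $g'$ does not vanish. The same holds at $\mu_1=0$ and $\mu_2=0$.

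Hence $\deg g=3$ and $\deg g'\le2$, which forces $n\le1$. But we have just seen that $V$ passes through the three coordinate points of the plane, and these are not collinear.
\end{proof}

\section{Explicit equations}\label{explicit}

We now state and prove Roberts's theorem. His polynomials are regrouped but otherwise unchanged.

\subsection{The theorem}

\begin{Theorem}[Roberts]\label{main}
The covers $\pi_1$ and $\pi_2$ have a common base change $\pi_0:X_0\to U$, with projections $\Sigma_i:X_0\to X_i$. Each of $X_0,X_1,X_2$ is rational over $\Q$, with coordinates $(x_i,y_i)$ in which the five maps are the following.

\smallskip\noindent{\rm(i)} With $(x,y)=(x_2,y_2)$, put $f_3=12x^2-20x+9$ and
\begin{align*}
f_9&=(8x-9)y^2+(12x-14)f_3y-f_3,\\
f_{14}&=36x^4y^2+(2x-9)y^3-(288x^3-816x^2+840x-297)y^2\\
&\qquad-(42x-33)f_3y-f_3.
\end{align*}
The map $\pi_2$ is $\;a=3f_9^3/(f_3f_{14}^2)$, $\;b=36x^4y^2/f_{14}$.

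\smallskip\noindent{\rm(ii)} With $(x,y)=(x_1,y_1)$, put $h_2=x^2+2$ and
\begin{align*}
h_{11}&=2(x+2)h_2^2-3(4x-3)h_2y+3y^3,\\
h_{26}&=(4x+7+48y)h_2^3-3(24x+21-16y)h_2^2y^2-3(4x+1)h_2y^4+3y^6.
\end{align*}
The map $\pi_1$ is $\;p=3h_{26}/h_{11}^2$, $\;q=3h_{11}y(3h_2-y^2)^4/h_{26}^2$.

\smallskip\noindent{\rm(iii)} With $(x,y)=(x_0,y_0)$, put $g_3=9x^2-2x+1$ and
\begin{align*}
g_4&=-4xy+15x^2-4x+5,\\
g_{6a}&=(9x+1)y^2+18(x-1)y-66x+6,\\
g_{6b}&=-2y^2-6(5x-1)y+225x^2-30x+33,\\
g_{7a}&=-2xy^2+(15x^2-4x+5)y+65x^2-2x+5,\\
g_{7b}&=6xy^2+(45x^2-8x-5)y-105x^2-14x-5,\\
g_9&=(x+1)y^2-(30x^2-22x+8)y+225x^3-105x^2+21x-9,\\
g_{10}&=2y^4+8y^3+(225x^2+250x+37)y^2+(1200x^2-192)y\\
&\qquad+2850x^2-1500x+402,\\
g_{17}&=(10-18x)y^4+(540x^2+168x+60)y^3\\
&\qquad+(2025x^3+1845x^2-213x-105)y^2\\
&\qquad+(24300x^3-180x^2-252x+900)y\\
&\qquad+39150x^3-29610x^2+9522x-2070,\\
g_{18}&=-2xy^4+(75x^2-18x+15)y^3-(675x^3-33x+30)y^2\\
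&\qquad-(3375x^4-2025x^3-2025x^2+513x-270)y\\
&\qquad+50625x^5+30375x^4+2700x^3+5850x^2+63x+315.
\end{align*}
The maps $\Sigma_1$, $\pi_0$, $\Sigma_2$ are
\begin{align*}
x_1&=-\frac{g_{17}}{g_{6a}g_{6b}},&y_1&=\frac{45(x+1)g_3g_{10}}{g_4g_{6a}g_{6b}},\\
u&=\frac{x^4(x+1)g_{6b}^6}{25g_3g_{6a}^3g_{7a}^2},&v&=\frac{g_4^2g_9g_{18}^2}{25g_3g_{6a}^3g_{7a}^2},\\
x_2&=\frac1{x+1},&y_2&=\frac{g_4g_{7a}}{5(x+1)^2g_{7b}}.
\end{align*}
\end{Theorem}

The proof occupies the next three subsections. We define all six coordinates as elements of $\Q(e,t)$, and write $N_0=e^2-2e-2$.

\subsection{The cover $\pi_2$}
Define
\[
x=x_2=\frac{df}{N_0},\qquad y=y_2=\frac{(e^2+2)N_0}{D}.
\]
Then $\Q(e,R)$ is quadratic over $\cL_2=\Q(x_2,y_2)$. Substitution gives $f_3=(e^2+2)^2/N_0^2$ and
\begin{equation}\label{fdict}
f_9=\frac{-144e^4y^2(R^2-3)}{N_0^4},\qquad f_{14}-36x^4y^2=\frac{4d^3e^4y^3}{(e^2+2)N_0^5}\,T.
\end{equation}
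By Lemma~\ref{symmetric}, $36x^4y^2$ is the same multiple of $9\Pi/\delta$ as $f_{14}-36x^4y^2$ is of $T$. So \eqref{sym2} turns into the formulas of (i).

The map $(x,y)\mapsto(a,b)$ is dominant, since the line $y=\infty$ dominates the line $b=0$ while $b$ is not identically zero. Its generic fiber consists of isolated common points of the curves
\[
bf_{14}=36x^4y^2,\qquad b^2f_9^3=432\,a\,x^8y^4f_3.
\]
These have bidegrees $(4,3)$ and $(10,6)$ in $\bbP^1\times\bbP^1$. By B\'ezout's theorem,
\[
[\cL_2:\Q(a,b)]\le4\cdot6+3\cdot10=54.
\]

Let $\cK=\C(s,s')=\C\cK_2$ and $n=[\cL_2\cK:\cK]$. As $\cK/\C(a,b)$ is Galois, $n$ divides $[\cL_2:\Q(a,b)]$. The field $\mathcal F=\cK(e,R)$ has degree $n$ or $2n$ over $\cK$. It contains $T$ and the ratios $S_j/T$, and hence the $S_j$. It also contains the $t_j$, because $S_j$ generates the cubic extension $\C(e,t_j)$ of $\C(e,R)$. Indeed, the growth rates in the proof of Lemma~\ref{symmetric} show that the $S_j$ are not all equal. So $H$ and its five ordered points are defined over $\mathcal F$.

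The flexes vary continuously with the parameters. By Lemma~\ref{nonzero}, they map the surface with function field $\mathcal F$ to the cover of $M_{0,5}$ with fiber $(V_\chi-\{0\})/\langle i\rangle$. The components of this cover have degrees $56$, $63$, $63$. So $[\mathcal F:\cK]$ is a multiple of $56$ or $63$. Since $n\le54$, this degree is $2n$, which is even and at most $108$. It is therefore $56$.

It follows that $n=[\cL_2:\Q(a,b)]=28$, and that $\mathcal F$ is the function field of the isotropic component. The subfield $\cL_2\cK$ corresponds to a subgroup of $\Gamma$ containing the stabilizer of a point of this component with index two. Such a subgroup normalizes the unique Sylow $3$-subgroup of that stabilizer, and so is the stabilizer of an isotropic line. Thus $\cL_2$ becomes $I_2$ over $\cK$, and Proposition~\ref{recognize} proves (i).

\subsection{The cover $\pi_1$}
Put $\ell=e/t$, $r=A/B$, and $\nu=r^2-10r-2=N\alpha/(tB)^2$. Define
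\[
x_1=\frac{5r^2+4r-10}{\nu},\qquad y_1=\frac{9(r^2+2)(1-\ell)}{\nu(1+\ell)}.
\]
Then $\Q(r,\ell)$ is quadratic over $\cL_1=\Q(x_1,y_1)$. Also $\Q(e,t)$ is cubic over $\Q(r,\ell)$, because
\[
r\ell=\frac{e(e^2-2e-2\ell)}{e^2-2\ell e-2\ell}.
\]
The other two conjugates $e_1,e_2$ of $e$ are the roots of
\[
\psi(z)=t^2Bz^2+2tN_0z-2eA,
\]
which has discriminant $4tQ$. In this subsection, subscripts $1$ and $2$ on $\xi$ and $\zeta$ denote the corresponding conjugates. We will show that $\zeta=(1-\ell)\alpha/N^2$ and its conjugates serve as $\zeta_3,\zeta_1,\zeta_2$ in \eqref{sym1}.

Put $\lambda_1=(1+\ell)(r\ell-1)$, $\lambda_2=\ell(1+\ell)(2r-1)$, and
\[
\xi=1+\frac{2\ell(\ell-1)}{e^2-2\ell e-2\ell^2}=-\frac{tB}{\ell N}.
\]
Substitution gives
\begin{equation}\label{xi}
-2\zeta/\ell=\ell^2\nu\,\xi^2(\xi-1)=4+4\lambda_1\xi-2\lambda_2\xi^2.
\end{equation}
The second equality is the minimal equation of $\xi$ over $\Q(r,\ell)$. Indeed $\xi$ is not in that field, as it has degree two in $e$ for fixed $\ell$. From this equation we take the trace of $\zeta$, its norm, and the trace of $1/\zeta$, using $\xi^{-2}(\xi-1)^{-1}=(\xi-1)^{-1}-\xi^{-1}-\xi^{-2}$ for the last. The elementary symmetric functions of $\zeta,\zeta_1,\zeta_2$ come out as
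\begin{align*}
E_1&=-\ell(\ell^2-\ell+4)-\frac{4(1+\ell)^2(2r-1)(3-\ell-r\ell)}{\nu}+\frac{4(1+\ell)^3(2r-1)^3}{\nu^2},\\
E_2&=4\ell^2(\ell^2-\ell+1)+\frac{16(\lambda_2-\lambda_1)+8\ell(1-\ell)(\lambda_1^2+\lambda_2-\lambda_1)}{\nu},\\
E_3&=4\ell^4(1-\ell).
\end{align*}

The same equation, evaluated at $0$ and $1$, gives
\[
\xi_1\xi_2=-\frac{4tB}{\ell\alpha},\qquad(\xi_1-1)(\xi_2-1)=\frac{t^2B^2}{\alpha},
\]
and hence $\xi_1+\xi_2$. Using the definition of $\xi$ and $e_1+e_2-2\ell=4f(1-\ell)/(tB)$, we find
\[
\xi_1-\xi_2=\frac{2ftB}{\ell\alpha}(e_1-e_2),\qquad2\lambda_1-\lambda_2(\xi_1+\xi_2)=\frac{2(1+\ell)d^2fN}{\alpha}.
\]
By \eqref{xi}, $\zeta_1-\zeta_2$ is $-\ell$ times the product of these two quantities. That is,
\begin{equation}\label{difference}
\zeta_1-\zeta_2=\frac{4(1+\ell)}{\ell^3\nu^2}\cdot\frac{(e_1-e_2)(e-2)^2(e+1)^2}{\xi^3}.
\end{equation}

Now $\zeta_1\zeta_2/\zeta^2=E_3/\zeta^3$ is the function $u$ of \eqref{uDelta}. By \eqref{difference} and the discriminant of $\psi$, $(\zeta_1-\zeta_2)^2/\zeta^2$ is the function $\Delta$ of \eqref{uDelta}. Hence $(\zeta_1+\zeta_2)/\zeta=\pm c$. At $(e,t)=(1,2)$ we have
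\[
\zeta=\tfrac{13}{2},\qquad E_1=\tfrac{2091}{338},\qquad S_3=-\tfrac{35152}{27},\qquad T=-\tfrac{71152}{27}.
\]
So $E_1/\zeta-1$ and $c=4-2T/S_3$ both equal $-106/2197$ there, and the sign is $+$. Thus all of \eqref{sym1} holds.

Finally $h_2=27(r^2+2)^2/\nu^2$, and with $\gamma=4\bigl(y_1/(1-\ell)\bigr)^3$ substitution gives
\begin{equation}\label{hdict}
h_{11}=\gamma E_1,\qquad h_{26}=\gamma^2E_2,\qquad y_1(3h_2-y_1^2)^4=\gamma^3E_3.
\end{equation}
So \eqref{sym1} turns into the formulas of (ii). We identify $\cL_1$ with the function field of $X_1$ at the end of the next subsection.

\subsection{The maps from $X_0$}
We first factor $v$. One has $\psi(e)=-eG_0$, $\psi(-1)=-G_1$, and $\psi(2)=-2eG_2$, where
\[
G_0=e^2t^2-4(e^2-2)t+4,\quad G_1=et^2-2(e+3)t+4e,\quad G_2=2t^2-(3e-2)t+2.
\]
Multiplying the two conjugates of \eqref{difference} therefore gives
\begin{equation}\label{v}
v=\frac{(\zeta-\zeta_1)(\zeta-\zeta_2)}{\zeta^2}=\frac{(t+e)^2G_0G_1^2G_2^2}{t^2(t-e)^2\alpha^3}.
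\end{equation}

Now define
\[
\Lambda=\frac{5(e^2+2)N_0}{df(t-e)},\qquad x_0=-\frac{e}{df},\qquad y_0=-\frac\Lambda2-\frac{5e^2+2e+2}{2f}.
\]
Then $\Q(e,t)$ is quadratic over $\cL_0=\Q(x_0,y_0)$. We have $x_0+1=N_0/(df)$ and $g_3=(e^2+2)^2/(df)^2$. The other polynomials of (iii) become multiples of polynomials that we have already met:
\begin{equation}\label{gdict}
\begin{gathered}
g_4=-\frac{\Lambda(t+e)}{df},\qquad g_{6a}=\frac{\Lambda^2\alpha}{4dfN_0},\qquad g_{6b}=-\frac{\Lambda^2N}{2N_0},\qquad g_{7a}=\frac{\Lambda^2t}{2df},\\
g_{7b}=-\frac{\Lambda^2Q}{2dfN_0^2},\qquad g_9=\frac{\Lambda^2G_0}{4dfN_0},\qquad g_{18}=-\frac{\Lambda^4G_1G_2}{8dfN_0^2},\\
g_{10}=\frac{\Lambda^4t^2(A^2+2B^2)}{8(e^2+2)N_0^2},\qquad g_{17}=\frac{\Lambda^4t^2(5A^2+4AB-10B^2)}{8dfN_0^2}.
\end{gathered}
\end{equation}
After canceling common factors, the six formulas of (iii) are exactly \eqref{uDelta} for $u$, \eqref{v} for $v$, and our definitions of $x_1,y_1,x_2,y_2$.

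So $\cL_0$ contains $\cL_1$, $\cL_2$, and $\Q(u,v)$. The field $\Q(e,t)$ has degree six over each of $\cL_1$ and $\cL_2$, so $\cL_0$ has degree three over each. Since $[\cL_2:\Q(a,b)]=28$ and both $\sigma_i$ have degree three, we get
\[
[\cL_0:\Q(u,v)]=[\cL_1:\Q(p,q)]=28.
\]
As $3$ and $28$ are coprime, $\cL_0$ is the base change to $\Q(u,v)$ of both $\cL_1$ and $\cL_2$. By Proposition~\ref{recognize}, $\cL_1$ is the function field of $X_1$, and then $\cL_0$ is that of $X_0$. This proves (ii) and (iii), and completes the proof of Theorem~\ref{main}. \qed

\smallskip
For a reader checking the formulas, the point $(e,t)=(1,2)$ has $R=-16/9$, $(N,\alpha,Q,A,B)=(-2,52,34,4,1)$, and
\begin{equation}\label{testpoint}
\begin{aligned}
(x_0,y_0)&=\left(\tfrac12,-\tfrac{27}2\right),&(x_1,y_1)&=\left(-\tfrac{43}{13},-\tfrac{27}{13}\right),\\
(x_2,y_2)&=\left(\tfrac23,-\tfrac{27}{17}\right),&(u,v)&=\left(\tfrac1{2197},\tfrac{2304}{2197}\right).
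\end{aligned}
\end{equation}

\begin{thebibliography}{99}

\bibitem{BFT} N. Bruin, E. V. Flynn, and D. Testa, \emph{Descent via $(3,3)$-isogeny on Jacobians of genus 2 curves}, Acta Arith. 165 (2014), 201--223.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, and R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{CFS} J. E. Cremona, T. A. Fisher, and M. Stoll, \emph{Minimisation and reduction of 2-, 3- and 4-coverings of elliptic curves}, Algebra Number Theory 4 (2010), 763--820.

\bibitem{DM1} P. Deligne and G. D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES 63 (1986), 5--89.

\bibitem{DM2} P. Deligne and G. D. Mostow, \emph{Commensurabilities among lattices in $PU(1,n)$}, Ann. of Math. Studies 132, Princeton University Press, 1993.

\bibitem{DR} M. Dettweiler and S. Reiter, \emph{An algorithm of Katz and its application to the inverse Galois problem}, J. Symbolic Comput. 30 (2000), 761--798.

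\bibitem{DW1} M. Dettweiler and S. Wewers, \emph{Variation of local systems and parabolic cohomology}, Israel J. Math. 156 (2006), 157--185.

\bibitem{DW2} M. Dettweiler and S. Wewers, \emph{Variation of parabolic cohomology and Poincar\'e duality}, S\'emin. Congr. 13 (2006), 145--164.

\bibitem{Fi} T. Fisher, \emph{The invariants of a genus one curve}, Proc. London Math. Soc. 97 (2008), 753--782; arXiv:math/0610318.

\bibitem{Ka} N. M. Katz, \emph{Rigid local systems}, Ann. of Math. Studies 139, Princeton University Press, 1996.

\bibitem{Ro} D. P. Roberts, \emph{Division polynomials with Galois group $SU_3(3).2\cong G_2(2)$}, in Advances in the theory of numbers, Fields Inst. Commun. 77, Springer, 2015, 169--206; arXiv:1411.7015.

\bibitem{Sc} L. L. Scott, \emph{Matrices and cohomology}, Ann. of Math. 105 (1977), 473--492.

\bibitem{SV} K. Strambach and H. V\"olklein, \emph{On linearly rigid tuples}, J. Reine Angew. Math. 510 (1999), 57--62.

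\bibitem{YZ} C. Yu and Z. Zheng, \emph{Commensurability among Deligne--Mostow monodromy groups}, arXiv:2411.09682.

\end{thebibliography}

\end{document}
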